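\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathrm{Rev}}

\begin{document}
\title{Optimal Auctions on Trees via Transport and Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For competing bidders with multi-dimensional, independent, continuous values, exactly optimal dominant-strategy auctions have been known only for two bidders and two items. We give an exact solution for a class of markets of arbitrary size, in which the graph joining bidders to the items they want is a forest. Each bidder's type is converted, by message passing along the forest, into one number per item. Each item then goes to the highest positive numbers, as in Myerson's auction. We show that this auction is optimal whenever every bidder satisfies a one-bidder inequality that we call balance. We then prove, by an explicit transport construction, that an additive bidder with two i.i.d.\ exponential values is balanced. This determines the optimal auction on every forest of such bidders and regular single-item bidders, for any supplies. The auction is deterministic, its prices are given by three scalar equations, and it is optimal among all randomized dominant-strategy auctions.
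\end{abstract}

\section{Introduction}

The aim of \emph{optimal mechanism design} is to find the auction that earns the most from bidders with known value distributions. For one item, Myerson~\cite{Mye} converts each value into a virtual value and sells to the highest positive one. For several items and \emph{one} additive bidder, Daskalakis, Deckelbaum and Tzamos~\cite{DDT13,DDT17} showed that optimality can be certified by a transport of measures, and they solved the case of two exponential items. Uniform values have also been solved, first for few items~\cite{MV,GK} and recently for any number~\cite{SJA}.

Much less is known when multi-dimensional bidders compete. Under Bayesian incentive compatibility there is a transport dual~\cite{KSTZ}, and Yin~\cite{Yin} characterizes the optimum for uniform values. That approach rests on averaging over the rivals' bids. Dominant strategies allow no such averaging: a bidder faces a separate menu for each profile of rival bids, and the choices made from these menus must fit together at every profile. Exact solutions exist for two-point values~\cite{Yao,LLW}. For continuous independent values, the first closed form is due to Okada and Mikami~\cite{OM}. It covers two bidders and two items with values uniform on $[c,c+1]$, when $c$ is large or sale is mandatory, and it is a mixed bundling auction in the sense of~\cite{JMM}. Otherwise there are numerical bounds~\cite{JPW,Sun} and asymptotics. Closest in spirit to our work, Yin~\cite{Yin} finds that with many uniform bidders the leading gain over separate sales comes from discounting pairs of items as a function of the competing bids.

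This paper gives exact solutions with arbitrarily many items and arbitrarily many competing two-dimensional bidders. The structure we use is acyclicity. Examples include licenses along a line with a bidder for each adjacent pair, and one contested item whose bidders each also want a second item of their own. Any number of single-item bidders may be added. To our knowledge, no exact dominant-strategy optimum with continuous independent values was previously known for more than two competing multi-dimensional bidders. The argument has four steps.

\begin{enumerate}
\item We consider each bidder alone, facing a seller who bears a cost for each item (Section~\ref{sec:one}). Her \emph{claim} on an item is the cost at which she stops buying it. It plays the role of a virtual value, but it depends on the costs of her other items.

\item We set each cost equal to the competing claim (Section~\ref{sec:mp}). On a forest this recursion terminates, and no bidder affects her own costs. The resulting auction is feasible and truthful.

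\item Optimality of each menu at its own costs does not by itself certify the auction. Suppose an item is moved from the winner to the runner-up. The winner's problem prices this change at the lower of their two claims and the runner-up's problem prices it at the higher, so the gap between the claims is left unaccounted for. We call a bidder \emph{balanced} if her problem can absorb half of every such gap. Theorem~\ref{thm:mp} shows that this suffices.

\item We prove that a bidder with two i.i.d.\ exponential values is balanced at all costs (Section~\ref{sec:exp}). This is the main technical step, and it yields our main result, Theorem~\ref{thm:main}. Section~\ref{sec:example} works out a market with two bidders and three items.
\end{enumerate}

Several ingredients come from earlier work. Reducing an auction to one-bidder problems through marginal revenue is due to Bulow and Roberts~\cite{BR}, and was extended to multi-dimensional ``revenue-linear'' bidders by Alaei et al.~\cite{AFHH}. Balance asks for only half of the corresponding gap. Our recursion has the form of max-product belief propagation for matchings~\cite{BSS}, and splitting a gap equally is how such messages yield dual solutions in network bargaining~\cite{KT,KBBCM}. We certify one-bidder inequalities by flows~\cite{GK,CDW,HH} and by the monotone transport of~\cite{DDT13}.

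The scope of the result has limits. We do not solve markets with cycles, such as two bidders who both want the same two items. We also do not establish balance for bidders who want three or more items, or whose two values have different means.

\section{The Revenue-Maximization Program}

A \emph{market} is a finite bipartite graph joining each bidder $i$ to the set $N_i$ of items she wants. There are $s_k\ge1$ units of item $k$, and a bidder can use at most one of them. Bidder $i$ is additive, with type $x_i\in\R_{\ge0}^{N_i}$. Types are independent across bidders and have densities and finite means.

A mechanism specifies, as measurable functions of the reports, allocation probabilities $q_{ik}\in[0,1]$ with $\sum_i q_{ik}\le s_k$, and expected payments $t_i$.

\begin{definition}
A mechanism is \emph{truthful} if, for every bidder $i$ and all reports $x_{-i}$ of the others, reporting $x_i$ maximizes the utility $x_i\cdot q_i-t_i$ and makes it nonnegative. A truthful mechanism is \emph{optimal} if no truthful mechanism, randomized or not, has a larger expected revenue.
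\end{definition}

Fix $i$ and $x_{-i}$ in a truthful mechanism, and let $u(x)$ be the utility of type $x$. As a maximum of affine functions, $u$ is convex, and $\nabla u=q_i$ almost everywhere~\cite{Roc}. Call a function \emph{admissible} if it is convex and nonnegative and its partial derivatives lie in $[0,1]$. Then $u$ is admissible, and the bidder's expected payment given $x_{-i}$ is
\[
\Rev(u)=\E\,[\,x\cdot\nabla u(x)-u(x)\,].
\]

\section{Separating into One-Bidder Problems}\label{sec:one}

Consider one bidder with item set $N$. A \emph{menu} prices bundles of items, with the empty bundle free. We assign a menu $M_\lambda$ to each \emph{cost vector} $\lambda\in\R_{\ge0}^N$, measurably, and write $u_\lambda$ for the utility it gives.

\begin{definition}\label{def:claims}
The family $(M_\lambda)$ has \emph{claims} $\gamma_k(x,\lambda_{-k})\in[0,x_k]$ if these functions are measurable and, for every $\lambda$:
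\begin{itemize}
\item the bundle $\{k:\gamma_k(x,\lambda_{-k})>\lambda_k\}$ is a best choice from $M_\lambda$ for every type $x$;
\item for each $k$, the event $\gamma_k(x,\lambda_{-k})=\lambda_k>0$ has probability zero.
\end{itemize}
\end{definition}

\begin{definition}\label{def:bal}
The bidder is \emph{balanced} if she has a family of menus with claims such that, for every $\lambda$ and every admissible $u$,
\begin{equation}\label{eq:bal}
\Rev(u)-\Rev(u_\lambda)\le \E\sum_{k\in N}\hat c_k(x)\,\big(\partial_ku-\partial_ku_\lambda\big),
\qquad \hat c_k(x)=\frac{\lambda_k+\gamma_k(x,\lambda_{-k})}{2}.
\end{equation}
\end{definition}

With $\lambda_k$ in place of $\hat c_k$, inequality~\eqref{eq:bal} would say that $M_\lambda$ maximizes profit at costs $\lambda$. Balance is stronger. The menu must stay optimal when each item is made more costly for the types that buy it and cheaper for the types that do not.

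Call a single-item bidder \emph{regular} if her value has a positive continuous density $f$ on $[0,\infty)$, with distribution function $F$, and her virtual value $\psi(x)=x-(1-F(x))/f(x)$ increases strictly to infinity.

\begin{claim}\label{cl:single}
A regular single-item bidder is balanced.
\end{claim}
\begin{proof}
Let $M_\lambda$ post the price $\psi^{-1}(\lambda)$, and let $\gamma=\max\{\psi,0\}$. Myerson's identity $\Rev(u)=\E[\psi u']-u(0)$ bounds the left side of~\eqref{eq:bal} by $\E[\psi\,(u'-u_\lambda')]$. Where she buys, $\psi\ge\hat c$ and $u'\le u'_\lambda$. Elsewhere, $\psi\le\hat c$ and $u'\ge u_\lambda'$.
\end{proof}

\section{Optimality of Message Passing}\label{sec:mp}

Suppose that the market is a forest and that each bidder $i$ has menus $M^i_\lambda$ with claims $\gamma^i_k$.

\begin{definition}
The \emph{message-passing auction} computes two numbers on each edge $(i,k)$:
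\[
\gamma_{ik}=\gamma^i_k\big(x_i,(\lambda_{il})_{l\in N_i\setminus\{k\}}\big),
\qquad
\lambda_{ik}=\text{the $s_k$-th largest of the $\gamma_{jk}$ with $j\ne i$},
\]
where lists of claims are padded with zeros. Bidder $i$ receives the items $k$ with $\gamma_{ik}>\lambda_{ik}$. She pays the price of this bundle in $M^i_{\lambda_i}$, where $\lambda_i=(\lambda_{ik})_{k\in N_i}$.
\end{definition}

Deleting the edge $(i,k)$ splits its tree in two. By induction on the sizes of the two parts, $\gamma_{ik}$ is well defined and depends only on reports in the part containing $i$, while $\lambda_{ik}$ depends only on reports in the part containing $k$. One pass toward a root and one pass back compute all the messages.

\begin{theorem}\label{thm:mp}
If the market is a forest and every bidder is balanced, then the message-passing auction is optimal.
\end{theorem}

\begin{proof}
The vector $\lambda_i$ does not depend on $x_i$, and bidder $i$ receives a best choice from $M^i_{\lambda_i}$. So the auction is truthful. The buyer of $k$ with the lowest claim has fewer than $s_k$ rivals with claims at least as high, so at most $s_k$ units are sold.

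Let $q^*$ be its allocation and let $q$ be the allocation of any truthful mechanism. Apply~\eqref{eq:bal} to each bidder $i$ and each $x_{-i}$, with $\lambda=\lambda_i$. By independence, the other mechanism's revenue exceeds ours by at most
\[
\E\sum_k\sum_i\hat c_{ik}\,(q_{ik}-q^*_{ik}),\qquad \hat c_{ik}=\tfrac12(\lambda_{ik}+\gamma_{ik}).
\]
Fix an item $k$. Let $a\ge b$ be its $s_k$-th and $(s_k+1)$-st largest claims, and put $\theta=(a+b)/2\ge0$.
\begin{itemize}
\item A buyer has $\gamma_{ik}\ge a$ and $\lambda_{ik}=b$. Hence $\hat c_{ik}\ge\theta$, and $q_{ik}\le q^*_{ik}$.
\item Any other bidder has $\gamma_{ik}\le b$ and $\lambda_{ik}=a$. Hence $\hat c_{ik}\le\theta$, and $q_{ik}\ge q^*_{ik}$.
\end{itemize}
The inner sum is therefore at most $\theta\sum_i(q_{ik}-q^*_{ik})$. If $\theta=0$, this vanishes. The event $a=b>0$ has probability zero by Definition~\ref{def:claims}. In the remaining case $a>b$, our auction sells all $s_k$ units, so the bound is nonpositive.
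\end{proof}

\section{Complete Solution for Exponential Bidders}\label{sec:exp}

An \emph{exponential bidder} wants two items and has i.i.d.\ exponential values for them. We take their mean to be $1$. For another mean, scale values, costs and prices by that mean. Let $\phi=(1+\sqrt5)/2$.

\subsection{The Prices}

\begin{definition}\label{def:prices}
For $\lambda\in\R^2_{\ge0}$, let $d\in(1/\phi,\phi]$ and $\xi_1,\xi_2\ge0$ solve
\begin{equation}\label{eq:system}
\xi_k-\nu\,(1-e^{-\xi_k})=\lambda_k\quad(k=1,2),\qquad d-\frac1d=e^{-\xi_1}+e^{-\xi_2}-1,
\end{equation}
where $\nu=d/(1+d)$. The menu $M_\lambda$ offers item $k$ at the price $p_k=\xi_k+d$ and both items at the price $P=\xi_1+\xi_2+d$.
\end{definition}

The solution exists and is unique. Since $\nu<1$, the first two equations determine each $\xi_k$ as a smooth function of $\lambda_k$ and $d$, nondecreasing in $d$. The right side of the last equation then lies in $(-1,1]$ and is nonincreasing in $d$. Its left side increases from $-1$ to $1$ with positive derivative. The implicit function theorem shows that all quantities are smooth in $\lambda$. Note that $\phi^{-2}<\nu\le\phi^{-1}$.

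\begin{theorem}\label{thm:main}
An exponential bidder is balanced, with the menus of Definition~\ref{def:prices} and the claims~\eqref{eq:claim} below. Consequently, the message-passing auction is optimal on every forest in which each bidder is an exponential bidder or a regular single-item bidder. The means may differ across bidders, and the supplies are arbitrary.
\end{theorem}

The second assertion follows from the first, Claim~\ref{cl:single} and Theorem~\ref{thm:mp}. The rest of this section proves the first. Every statement about item~1 has a mirror image for item~2, which we use freely.

Write $G_k=e^{-\xi_k}$ and $F_k=1-G_k$. From~\eqref{eq:system} we get $\nu(1-G_1-G_2)=1-d$, and hence
\begin{equation}\label{eq:margins}
\xi_k-\lambda_k=\nu F_k,\qquad p_1-\lambda_1=1+\nu G_2,\qquad p_2-\lambda_2=1+\nu G_1,\qquad P-\lambda_1-\lambda_2=1+\nu .
\end{equation}
We need two facts about the response of prices to costs, both proved in Appendix~\ref{app}. In these lemmas, primes denote derivatives in $\lambda_1$.

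\begin{lemma}\label{lem:rates}
At every cost vector, $\frac1{2-\nu}\le P'\le1$. Moreover $\xi_1'\ge P'$, $p_1'\ge P'$, $\xi_2'\le0$ and $p_2'\le0$.
\end{lemma}

\begin{lemma}\label{lem:star}
If $P(\tilde\lambda)=P(\hat\lambda)$, then $\nu(\tilde\lambda)+\nu(\hat\lambda)+1/\xi_1'(\tilde\lambda)\le2$.
\end{lemma}

\subsection{The Claims}

The best bundle containing item~1 is strictly better than the best bundle without it exactly when $x_1$ exceeds
\[
T_1(x_2;\lambda)=\min\big\{p_1,\ \max\{\xi_1,\ P-x_2\}\big\}.
\]
Since $P<p_1+p_2$, the set of items that exceed their thresholds is a best bundle. Define
\begin{equation}\label{eq:claim}
\gamma_1(x,\lambda_2)=\min\{t\ge0:\ x_1\le T_1(x_2;(t,\lambda_2))\}.
\end{equation}
By Lemma~\ref{lem:rates}, $T_1$ increases in $t$ at rate at least $1/(2-\nu)>1/2$. Also $T_1\ge\xi_1\ge t$. So these are claims in the sense of Definition~\ref{def:claims}. They are Lipschitz in $x$, and
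\begin{equation}\label{eq:slope}
0\le\partial_1\gamma_1\le2-\nu(\gamma_1,\lambda_2)\quad\text{almost everywhere.}
\end{equation}

Fix $\lambda$ from now on. Prices written without arguments are evaluated at $\lambda$. Let $\tau$ be the inverse of the map $t\mapsto\xi_1(t,\lambda_2)$. It is an increasing bijection of $[0,\infty)$ with $\tau'\le2$. The formula for $T_1$ gives three facts.
\begin{itemize}
\item[(C1)] $\gamma_1\le\tau(x_1)$, with equality if $x_2\ge p_2(\tau(x_1),\lambda_2)$.
\item[(C2)] If $x_2\le p_2(\gamma_1,\lambda_2)$, then $x_1+x_2\le P(\gamma_1,\lambda_2)$.
\item[(C3)] If $x_2\ge\xi_2$, $t\ge\lambda_1$ and $P(t,\lambda_2)=x_1+x_2$, then $\gamma_1\le t$.
\end{itemize}
For (C1), $T_1\ge\xi_1$, with equality when $x_2\ge p_2$. For (C2), $T_1\le P-x_2$ when $x_2\le p_2$. For (C3), $T_1\ge P-x_2$ when $x_2\ge\xi_2$, and $\xi_2(t,\lambda_2)\le\xi_2$ by Lemma~\ref{lem:rates}.

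\subsection{The Transformed Measure}

Up to boundaries, the menu divides the quadrant into the regions
\[
B=\{x_1\ge\xi_1,\ x_2\ge\xi_2,\ x_1+x_2\ge P\},\quad
A_1=\{x_1\ge p_1,\ x_2<\xi_2\},\quad
A_2=\{x_2\ge p_2,\ x_1<\xi_1\},
\]
and the remainder $Z$. The bidder buys both items in $B$, only item $k$ in $A_k$, and nothing in $Z$.

We will construct a bounded vector field $r$, Lipschitz on each region. Put $c=x-r$ and $\hat r=x-\hat c$. We require two properties.
\begin{itemize}
\item[(R1)] $c_k\ge\hat c_k$ where item $k$ is bought, and $c_k\le\hat c_k$ where it is not.
\item[(R2)] On both sides of a boundary between regions, $r_k=x_k-\lambda_k$ for each item $k$ whose allocation changes there.
\end{itemize}
Let $f(x)=e^{-x_1-x_2}$ and $K=r_1+r_2-\partial_1r_1-\partial_2r_2$, so that $Kf=-\operatorname{div}(rf)$. Let $\mu$ be the signed measure with density $(K-1)f$ in the open quadrant and with density $-r_kf$ on the axis $\{x_k=0\}$.

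Let $u$ be admissible and put $v=u-u_\lambda$. By (R2) the normal component of $r$ is continuous across regions, so integration by parts gives
\[
\Rev(u)-\Rev(u_\lambda)=\E[x\cdot\nabla v-v]=\E[c\cdot\nabla v]+\int v\,d\mu .
\]
The function $v$ is nonincreasing in $x_k$ where $k$ is bought and nondecreasing in $x_k$ elsewhere. So (R1) gives $c\cdot\nabla v\le\hat c\cdot\nabla v$. To prove~\eqref{eq:bal}, it remains to show that
\begin{equation}\label{eq:goal}
\int_Rv\,d\mu\le0\qquad\text{for each }R\in\{Z,A_1,A_2,B\}.
\end{equation}
The next lemma is used in every region.

\begin{lemma}\label{lem:K}
Suppose that $c_k=(\lambda_k+t_k(x))/2$ for $k=1,2$, with $t_k\ge0$. Write $\lambda^1=(t_1,\lambda_2)$ and $\lambda^2=(\lambda_1,t_2)$. If $x_1+x_2\le P(\lambda^k)$ and $\partial_kt_k\le2-\nu(\lambda^k)$ for both $k$, then $K\le1$.
\end{lemma}
\begin{proof}
By~\eqref{eq:margins},
\[
r_1+r_2=\tfrac12(x_1+x_2-t_1-\lambda_2)+\tfrac12(x_1+x_2-\lambda_1-t_2)\le1+\tfrac12\big(\nu(\lambda^1)+\nu(\lambda^2)\big).
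\]
Also $-\partial_1r_1-\partial_2r_2=-2+\frac12(\partial_1t_1+\partial_2t_2)\le-\frac12(\nu(\lambda^1)+\nu(\lambda^2))$. Add the two bounds.
\end{proof}

\subsection{Proof of Optimality}

\paragraph{The region $Z$.}
Here $\gamma_k\le\lambda_k$ and $x_k\le p_k$. Let $e_k(x_k)=\nu G_k(e^{x_k}-1)$, and set
\[
r_k=\max\{\hat r_k,e_k\}\ \text{ if }x_k<\xi_k,\qquad r_k=\hat r_k\ \text{ otherwise.}
\]
This is Lipschitz, because $\hat r_k\ge\xi_k-\lambda_k=e_k(\xi_k)$ when $x_k=\xi_k$. Property (R1) holds since $r_k\ge\hat r_k$. On a boundary where item $k$ starts to be bought, $x_k\ge\xi_k$ and $\gamma_k=\lambda_k$, which gives (R2).

We check that $K\le1$ almost everywhere, using $e_k-e_k'=-\nu G_k$.
\begin{itemize}
\item Suppose $r=\hat r$. Lemma~\ref{lem:rates} gives $x_2\le p_2\le p_2(\gamma_1,\lambda_2)$, and symmetrically. So (C2) and~\eqref{eq:slope} allow us to apply Lemma~\ref{lem:K} with $t_k=\gamma_k$.
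\item Suppose $r=(\hat r_1,e_2)$, the mirror case being the same. Since $p_1$ increases in the cost of item~1 at rate at least $1/2$, we have $x_1\le p_1(\gamma_1,\lambda_2)\le p_1-(\lambda_1-\gamma_1)/2$. Thus $\hat r_1\le p_1-\lambda_1=1+\nu G_2$. As $\partial_1\hat r_1\ge0$ by~\eqref{eq:slope}, we get $K\le\hat r_1-\nu G_2\le1$.
\item If $r=(e_1,e_2)$, then $K\le0$.
\end{itemize}
Also $r_k\ge0$ on $\{x_k=0\}$. So $\mu\le0$ on $Z$, where $v=u\ge0$. This proves~\eqref{eq:goal} for $Z$.

\paragraph{The regions $A_1$ and $A_2$.}
We treat $A_2$, assuming that it is nonempty. Here $\gamma_2\ge\lambda_2$ and $\tau(x_1)\le\lambda_1$. Hence
\[
\kappa(x_1):=p_2(\tau(x_1),\lambda_2)\ge p_2 .
\]
Set
\[
r_1=\hat r_1,\qquad r_2(x)=\hat r_2\big(x_1,\min\{x_2,\kappa(x_1)\}\big).
\]
Since $\hat r_2$ is nondecreasing in $x_2$, we have $p_2-\lambda_2\le r_2\le\hat r_2$. This gives (R1). Property (R2) holds because $\gamma_1=\lambda_1$ on $\{x_1=\xi_1\}$ and $\gamma_2=\lambda_2$ on $\{x_2=p_2\}$.

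Again $K\le1$. Below the curve $x_2=\kappa(x_1)$ we have $r=\hat r$. There $x_2\le p_2(\gamma_1,\lambda_2)$ by (C1) and Lemma~\ref{lem:rates}, and $x_1\le\lambda_1+1\le p_1(\lambda_1,\gamma_2)$ by~\eqref{eq:margins}. So (C2) and Lemma~\ref{lem:K} apply.

Above the curve, $\gamma_1=\tau(x_1)$ by (C1). Let tildes denote values at the cost vector $(\tau(x_1),\lambda_2)$. Then
\[
r_1\le x_1-\tau(x_1)=\tilde\nu\tilde F_1,\qquad r_2\le\kappa(x_1)-\lambda_2=1+\tilde\nu\tilde G_1,\qquad \partial_1r_1=1-\tau'/2,\qquad\partial_2r_2=0.
\]
Therefore $K\le\tilde\nu+\tau'/2$. This is at most $1$ by Lemma~\ref{lem:star}, applied with two equal cost vectors.

Thus $\mu\le0$ on $A_2$ away from the axis $\{x_1=0\}$. Since $v$ is nondecreasing in $x_1$,
\[
\int_{A_2}v\,d\mu\le\int_{A_2}v(0,x_2)\,d\mu .
\]
For $y\ge p_2$, the divergence theorem gives
\[
\mu(A_2\cap\{x_2\ge y\})=e^{-y}\Big[\int_0^{\xi_1}r_2(x_1,y)e^{-x_1}dx_1-(\xi_1-\lambda_1)G_1-F_1\Big].
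\]
By~\eqref{eq:margins} the bracket is at least $(1+\nu G_1)F_1-\nu F_1G_1-F_1=0$, with equality at $y=p_2$. So the $x_2$-marginal of $\mu|_{A_2}$ has total mass zero and nonnegative upper tails. As $v(0,\cdot)$ is nonincreasing, \eqref{eq:goal} follows.

\paragraph{The region $B$.}
For $S\ge P$, define $t_k(S)\ge\lambda_k$ by $P(t_1,\lambda_2)=P(\lambda_1,t_2)=S$. Let $\nu_1(S)$ and $\nu_2(S)$ be the values of $\nu$ at these two cost vectors. Put $\bar\nu=(\nu_1+\nu_2)/2$ and $\bar t=(t_1+t_2)/2$. Primes now denote derivatives in $S$. Lemma~\ref{lem:rates} gives
\begin{equation}\label{eq:t}
1\le t_k'\le2-\nu_k .
\end{equation}
Define two increasing functions and the distance between the curves they describe:
\[
X_k(S)=\xi_k+\int_P^S\frac{t_k'}{2(1-\bar\nu)},\qquad \ell(S)=S-X_1(S)-X_2(S).
\]
Then $\ell(P)=d$ and $-\ell'=(\bar t'-1+\bar\nu)/(1-\bar\nu)\ge\bar\nu/(1-\bar\nu)>1/2$. So $\ell$ reaches zero at some $S^*$. Let $x^*=(X_1(S^*),X_2(S^*))$. Lemma~\ref{lem:star} shows that $X_1'\le\frac{d}{dS}\xi_1(t_1(S),\lambda_2)$. Integrating, we obtain
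\begin{equation}\label{eq:curve}
\tau(X_1(S))\le t_1(S).
\end{equation}

Write $S=x_1+x_2$. We partition $B$ into a wedge, two arms and a quadrant:
\[
W=\{S<S^*,\ x_1\ge X_1(S),\ x_2\ge X_2(S)\},\quad
V_k=\{x_k<X_k(\min\{S,S^*\})\},\quad
C=\{x\ge x^*\}.
\]
The field is defined on $W$ and extended to the other parts.
\begin{itemize}
\item On $W$ and its closure, let $c_k=(\lambda_k+t_k(S))/2$. Then (R1) follows from (C3). By~\eqref{eq:margins}, $r_1+r_2=1+\bar\nu(S)$. So $K$ depends only on $S$, and $K\le1$ by Lemma~\ref{lem:K} and~\eqref{eq:t}.

\item On $V_1$, let $\sigma=X_1^{-1}(x_1)\le S$ and set $r(x)=r(x_1,\sigma-x_1)$. Thus $r$ is constant along each vertical ray leaving $W$. We have $c_1=(\lambda_1+t_1(\sigma))/2\ge\hat c_1$ by~\eqref{eq:curve} and (C1). Since $t_2'\le2$, (C3) gives
\[
c_2=\tfrac12(\lambda_2+t_2(\sigma))+S-\sigma\ge\tfrac12(\lambda_2+t_2(S))\ge\hat c_2 .
\]
Moreover $\partial_1r_1=1-t_1'(\sigma)/(2X_1'(\sigma))=\bar\nu(\sigma)$ and $\partial_2r_2=0$. Hence $K=1$. The arm $V_2$ is treated symmetrically.

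\item On $C$, let $r=r(x^*)$. By~\eqref{eq:curve}, $\tau'\le2$ and (C1),
\[
c_1=\tfrac12(\lambda_1+t_1(S^*))+x_1-x_1^*\ge\tfrac12(\lambda_1+\tau(x_1))\ge\hat c_1,
\]
and likewise for $c_2$. Here $K=1+\bar\nu(S^*)$ is a constant greater than $1$.
\end{itemize}

This field is Lipschitz on $B$. It satisfies $r=x-\lambda$ on $\{S=P\}$ and $r_k=\xi_k-\lambda_k$ on $\{x_k=\xi_k\}$, which is (R2). If $B$ meets the axis $\{x_k=0\}$, then $\xi_k=\lambda_k=0$, so $\mu$ has no mass there.

The probability of $B$ is $(1+d)e^{-P}$. The divergence theorem and~\eqref{eq:margins} therefore give
\[
e^P\mu(B)=\nu(F_1+F_2)+d(1+\nu)-(1+d)=(1+\nu-d)+d(1+\nu)-(1+d)=0 .
\]
So $\mu|_B$ has total mass zero. Its positive part is a multiple of the law of $x^*+E$, where $E$ has two independent standard exponential coordinates. Its negative part is a mixture of uniform distributions on the segments $W\cap\{x_1+x_2=S\}$. Since $v$ is nonincreasing on $B$, it suffices to show that $x^*+E$ stochastically dominates a uniform point of each segment.

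The midpoint of the segment at level $S$ has coordinates $X_k+\ell/2$. By~\eqref{eq:t},
\[
(X_k+\ell/2)'=\frac{t_k'+1-\bar t'-\bar\nu}{2(1-\bar\nu)}\ge0 .
\]
Hence the midpoint is at most $x^*$ in both coordinates. A uniform point of the segment equals the midpoint plus $\pm(U,-U)$, where $U$ is uniform on $[0,\ell/2]$. It is therefore at most $x^*+(U,0)$ or $x^*+(0,U)$. As $\ell/2\le\phi/2<1$, we have $\Pr[U>z]\le\max\{1-z,0\}\le e^{-z}$. So $U$ is dominated by a standard exponential variable, as required.

This proves~\eqref{eq:goal} for $B$ and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Numerical Example: Two Bidders and Three Items}\label{sec:example}

Two bidders compete for one unit of a shared item. Each also wants a private item, and all four values are standard exponential. A private item has no competing claim, so its cost is zero. With $\lambda_2=0$ and $b=\xi_1$, the system~\eqref{eq:system} gives $\xi_2=0$ and
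\[
d(b)=\tfrac12\Big(e^{-b}+\sqrt{4+e^{-2b}}\Big).
\]
The map from $\lambda_1$ to $b$ is increasing and is the same for both bidders. Claims can therefore be compared on the scale of $b$, and Theorem~\ref{thm:main} takes the following form.

\begin{example}
Give a bidder with shared value $x$ and private value $y$ the score
\[
\min\{b\ge0:\ x\le b\ \text{ or }\ x+y\le b+d(b)\}.
\]
In the optimal auction, a bidder whose rival has score $b$ may buy her private item for $d(b)$, or both of her items for $b+d(b)$.
\end{example}

Against score zero, this is the grand bundle at price $\phi$, the one-bidder optimum of~\cite{DDT13}. As the rival's score grows, the price of the private item falls from $\phi$ toward the monopoly price $1$, although the rival does not want that item.

A score exceeds $b$ with probability $(1+d(b))e^{-b-d(b)}$. Numerical integration gives an optimal revenue of about $1.56$. Separate Myerson auctions earn $4/e-1/(2e^2)\approx1.40$.

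\appendix
\section{How Prices Respond to Costs}\label{app}

Let $y=d-1/d=G_1+G_2-1\in(-1,1]$, and write $\nu=\frac12+h(y)$. Replacing $d$ by $1/d$ shows that $h$ is odd. Its derivative is
\[
\beta=\frac{d^2}{(1+d)^2(1+d^2)}\in\Big(0,\frac18\Big].
\]
Differentiating~\eqref{eq:system} in $\lambda_1$ gives
\begin{equation}\label{eq:diff}
(1-\nu G_1)\,\xi_1'=1+F_1\nu',\qquad(1-\nu G_2)\,\xi_2'=F_2\nu',\qquad\nu'=-\beta\,(G_1\xi_1'+G_2\xi_2').
\end{equation}

\subsection{Proof of Lemma~\ref{lem:rates}}

Eliminating $\xi_1'$ and $\xi_2'$ from~\eqref{eq:diff} gives
\[
-\nu'\Big(1+\sum_{k}\frac{\beta G_kF_k}{1-\nu G_k}\Big)=\frac{\beta G_1}{1-\nu G_1}.
\]
Hence
\[
0\le-\nu'\le\frac{\beta}{1-\nu}=\frac{d^2}{(1+d)(1+d^2)}\le\frac1{2+d}.
\]
The last inequality is equivalent to $d^2\le1+d$, which holds because $d\le\phi$.

By~\eqref{eq:margins}, $P'=1+\nu'$. So $P'$ lies between $(1+d)/(2+d)=1/(2-\nu)$ and $1$. From~\eqref{eq:diff} we get $\xi_1'\ge1+\nu'=P'$ and $\xi_2'\le0$. Thus $p_1'=P'-\xi_2'\ge P'$. Finally $p_2'=\xi_2'+d'\le0$, since $d$ is an increasing function of $\nu$. \qed

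\subsection{Proof of Lemma~\ref{lem:star}}

Since $\xi_2'\le0$, equation~\eqref{eq:diff} gives $-\nu'\le\beta G_1\xi_1'$. Therefore, at every cost vector,
\[
\frac1{\xi_1'}=1-\nu G_1-F_1\frac{\nu'}{\xi_1'}\le1-G_1\Big(\nu-\frac18\Big).
\]
Let tildes and hats denote values at $\tilde\lambda$ and $\hat\lambda$. As $h$ is odd with $0<h'\le1/8$, we have $\tilde\nu+\hat\nu-1\le\frac18\max\{\tilde y+\hat y,0\}$. Since $8\tilde\nu-1>8\phi^{-2}-1>2$, it suffices to prove
\begin{equation}\label{eq:last}
\tilde y+\hat y\le(8\tilde\nu-1)\,\tilde G_1 .
\end{equation}
At every cost vector, $y\le G_1G_2=e^{d-P}$. The two bundle prices are equal, so
\[
\tilde y\le\tilde G_1,\qquad\hat y\le e^{\hat d-\tilde d}\,\tilde G_1\tilde G_2\le e^{\phi-\tilde d}\,\tilde G_1 .
\]
We use $e^{\phi-1}<2$ in both of the following cases.
\begin{itemize}
\item If $\tilde d\ge1$, then $8\tilde\nu-1\ge3$, while $\tilde y+\hat y\le(1+e^{\phi-1})\,\tilde G_1\le3\tilde G_1$.
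\item If $\tilde d<1$, then $-1<\tilde y<0$. Since $\hat y\le1$ and $1+\tilde y\le e^{\tilde d-1/\tilde d}$,
\[
\tilde y+\hat y\le(1+\tilde y)\,\hat y\le e^{\phi-1/\tilde d}\,\tilde G_1\le2\tilde G_1 .
\]
\end{itemize}
In both cases~\eqref{eq:last} holds. \qed

\end{document}
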